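\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\D{\mathbb{D}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ch}{\mathsf{C}}
\newcommand{\di}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Varadhan's lemma with complex exponent:\\ mean-field models and their Fisher zeros}
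\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a complex version of Varadhan's lemma in the setting of Cram\'er's theorem. For bounded i.i.d.\ spins in $\R^d$ with an arbitrary law, and an arbitrary entire mean-field Hamiltonian, the free energy exists in almost every external field and is given by a minimax formula. The partition function is asymptotic to a finite sum over complex solutions of the mean-field equation. It follows that the Fisher zeros have a limiting distribution whose support has zero area; for scalar spins and polynomial Hamiltonians this holds in every real field. We also give an extension to polynomial functionals of the empirical measure.
\end{abstract}

\section{Introduction}

Let $m_N$ be the mean of $N$ independent bounded random vectors in $\R^d$ with a common Laplace transform $M$. The theorems of Cram\'er and Varadhan (see \cite{DZ}) show that for continuous $f:\R^d\to\R$,
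\begin{equation}\label{eq:varadhan}
\lim_{N\to\infty}\frac1N\log \E e^{Nf(m_N)}
=\sup_{w\in\R^d}\ \inf_{z\in\R^d}\ \big(f(w)-z\cdot w+\log M(z)\big).
\end{equation}

Complex-valued $f$ appear as soon as one studies zeros of partition functions, in the field \cite{YL} or in the temperature \cite{Fisher}, and also in quantum dynamics. The expectation is then subject to cancellations on the exponential scale, and even the existence of the limit is in doubt. Shamis and Zeitouni \cite{SZ} raised the question of a complex analogue of Varadhan's lemma. Regarding a general theory as premature, they studied the Curie--Weiss model, where the spins are $\pm1$ and $f(x)=\beta x^2/2$, and obtained part of its phase diagram.

In this paper we give an analogue of \eqref{eq:varadhan} that holds in any dimension, for any law of bounded spins and any entire $f$. The function being optimized is the same. The supremum and infimum are replaced by a minimax over contours in $\C^{2d}$.

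\smallskip
We first describe the model. Let $\mu$ be a complex Borel measure on $\R^d$ of total variation one, supported in $\{|x|\le K\}$, $K>0$. The main case is that of a probability measure. Write $z\cdot w=\sum z_jw_j$, and let $\cO$ be the space of entire functions on $\C^d$, with the topology of locally uniform convergence. For $f\in\cO$, the \textit{partition function} is
\[
Z_N(f)=\int\cdots\int e^{Nf(m_N)}\prod_{i=1}^N\mu(\di x_i),\qquad m_N=\frac1N\sum_{i=1}^N x_i .
\]
Set $f_h(x)=f(x)+h\cdot x$, where $h\in\C^d$ is the \textit{external field}. With $M(z)=\int e^{z\cdot x}\mu(\di x)$, define the \textit{height}
\[
\varphi_f(z,w)=\Re\big(f(w)-z\cdot w\big)+\log|M(z)|,\qquad (z,w)\in\C^d\times\C^d .
\]
Let $\Gamma\subset\C^{2d}$ be the manifold of real dimension $2d$ parametrized by
\[
z=\lambda\zeta,\qquad w=\bar\zeta/\lambda,\qquad \lambda=\frac{\sqrt{1+|\zeta|^2}}{2K},\qquad \zeta\in\C^d .
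\]
A \textit{contour} is obtained from $\Gamma$ by cutting out the part $\{|\zeta|<L\}$, for some $L>0$, and gluing in any smooth singular $2d$-chain with integer coefficients that has the same boundary. Define
\begin{equation}\label{eq:F}
F(f)=\inf_{\text{contours }\gamma}\ \sup_{(z,w)\in\gamma}\ \varphi_f(z,w)\in[-\infty,\infty).
\end{equation}
Our first result identifies $F$ as the exponential growth rate of $Z_N$.

\begin{theorem}\label{th:main}
Let $f\in\cO$. The function $h\mapsto F(f_h)$ is plurisubharmonic and not identically $-\infty$. The limit
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac1N\log|Z_N(f_h)|=F(f_h)
\end{equation}
holds for almost every $h\in\R^d$, for almost every $h\in i\R^d$, for almost every $h\in\C^d$, and in $L^1_{\rm loc}(\C^d)$. Moreover, for every $f\in\cO$,
\begin{equation}\label{eq:envelope}
F(f)=\lim_{\delta\searrow0}\ \limsup_{N\to\infty}\frac1N\log\sup_{|h|\le\delta}|Z_N(f_h)|,
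\end{equation}
where $h$ is complex, and the same is true with $\liminf$ in place of $\limsup$.
\end{theorem}

By \eqref{eq:envelope}, $F$ does not depend on the choice of $K$. It equals the right side of \eqref{eq:varadhan} when $\mu$ is a probability measure and $f$ is real on $\R^d$.

\begin{remark}
Three examples with $\mu=\frac12(\delta_1+\delta_{-1})$ explain the form of the theorem.

(i) \textit{Exceptional fields occur.} If $f(x)=x^2/2+i\pi x/2$, then $Z_N(f)=i^N\E\sinh^N(G/\sqrt N)$ with $G$ standard Gaussian. This vanishes for odd $N$, and has modulus at least $e^{-CN}$ for even $N$.

(ii) \textit{Real analyticity of $f$ is not enough.} Let $f(x)=\frac12\log(2+x)$ and $u_N(h)=\frac1N\log|Z_N(f_h)|$. For even $N$, the function $Z_N(f_h)=(2+N^{-1}\partial_h)^{N/2}\cosh^Nh$ vanishes to order $N/2$ at $i\pi/2$, so $u_N(h)\le C+\frac12\log|h-i\pi/2|$ nearby. For odd $N$, the mean value theorem for $N$-th differences gives $|Z_N(f_{i\pi/2})|=N^{-N}|\partial_x^N(2+x)^{N/2}|\ge e^{-CN}$ for some $x\in[-1,1]$. Thus the averages of $u_N$ over discs centered at $i\pi/2$ are at least $-C$. By Fatou's lemma, $u_N$ cannot converge almost everywhere in $\C$.

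(iii) \textit{A large deviations principle is not enough.} Adding $e^{-N}\delta_0$ to the law of $m_N$ and normalizing preserves the rate function, but changes the answer for $f(x)=hx$ whenever $|\cosh h|<e^{-1}$.
\end{remark}

\begin{remark}
Complex $\mu$ and imaginary $h$ arise in quantum dynamics. Let $A_1,\dots,A_d$ be Hermitian matrices with spectral projections $P_j(x)$, let $A_j^{(N)}$ be the average of $A_j$ over $N$ sites, and let $v$ be a unit vector. For real polynomials $H_j$, the return amplitude
$\langle v^{\otimes N},\prod_j e^{-iNH_j(A_j^{(N)})}v^{\otimes N}\rangle$
is, up to the normalization of $\mu$, equal to $Z_N(f)$ with $f(x)=-i\sum H_j(x_j)$ and $\mu(\{x\})=\langle v,\prod_jP_j(x_j)v\rangle$. Its exponential rate therefore exists for almost every choice of the linear terms of the $H_j$.
\end{remark}

We turn to precise asymptotics. Write $\Lambda=\log M$ locally. A \textit{saddle point} of $f$ is a pair $(z,w)$ with $M(z)\ne0$ that solves the mean-field equations
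\begin{equation}\label{eq:saddle}
z=\nabla f(w),\qquad w=\nabla\Lambda(z).
\end{equation}
To a saddle point we attach the numbers
\[
S=f(w)-z\cdot w+\Lambda(z)\pmod{2\pi i},\qquad D=\det\big(I-\nabla^2f(w)\nabla^2\Lambda(z)\big),
\]
and we call it \textit{nondegenerate} if $D\neq0$. Its height is $\Re S$. There are typically infinitely many saddle points, and one cannot simply take the highest. For the Curie--Weiss model with $0<\beta<1$, the solutions $z=iy$ with $y=\beta\tan y$ have heights tending to $+\infty$, while $F=0$.

Call $f$ \textit{regular} if there are a neighborhood $\cU\subset\cO$ of $f$, distinct nondegenerate saddle points $(z_j(g),w_j(g))$, $1\le j\le J$, depending continuously on $g\in\cU$, and nonzero integers $n_1,\dots,n_J$, with $1\le J<\infty$, such that uniformly in $g\in\cU$,
\begin{equation}\label{eq:regular}
Z_N(g)=\sum_{j=1}^J\frac{n_j}{\sqrt{D_j(g)}}\,e^{NS_j(g)}\Big(1+O\Big(\frac1N\Big)\Big),\qquad F(g)=\max_j\Re S_j(g).
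\end{equation}
The square roots are chosen continuously in $g$.

\begin{theorem}\label{th:regular}
For every $f\in\cO$, the function $f_h$ is regular for almost every $h\in\R^d$, for almost every $h\in i\R^d$, and for almost every $h\in\C^d$.
\end{theorem}

Now fix $H\in\cO$ and $h\in\R^d$, and let only the inverse temperature vary:
\[
f^\beta(x)=\beta H(x)+h\cdot x,\qquad\beta\in\C .
\]
For scalar spins and polynomial $H$, no field has to be excluded.

\begin{theorem}\label{th:scalar}
Let $d=1$, let $\mu$ be a probability measure other than a point mass, let $H$ be a nonconstant complex polynomial, and let $h\in\R$. There is an open set of full measure in $\C$ on which $f^\beta$ is regular and, locally uniformly,
\[
Z_N(f^\beta)=A(\beta)e^{NS(\beta)}\big(1+O(1/N)\big),\qquad \Re S(\beta)=F(f^\beta).
\]
Here $A$ and $S$ are locally defined holomorphic functions, and $A$ has no zeros.
\end{theorem}

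These theorems determine the limit of the Fisher zeros in the whole plane. Counting zeros with multiplicity, set
\[
\rho_N=\frac1N\sum_{\beta:\ Z_N(f^\beta)=0}\delta_\beta .
\]

\begin{corollary}\label{cor:zeros}
Let $\mu$ be a probability measure and $H\in\cO$. The following holds for almost every $h\in\R^d$, and for every $h\in\R$ in the setting of Theorem \ref{th:scalar}. The measures $\rho_N$ converge vaguely on $\C$ to $\rho=\frac1{2\pi}\Delta_\beta F(f^\beta)$, and the support of $\rho$ has zero area. On an open set of full measure, $\rho$ is carried by a locally finite union of analytic arcs. On an arc separating the dominant saddle points $j$ and $l$, its density with respect to arclength is $|H(w_j)-H(w_l)|/2\pi$.
\end{corollary}

Our last result concerns the infinite-dimensional setting of Sanov's theorem. Let $X_1,X_2,\dots$ be i.i.d.\ with law $\nu$ on a compact metric space $\cS$, and let $\pi_N=\frac1N\sum_{i\le N}\delta_{X_i}$. Fix $k\ge1$. For a kernel $W$ in the Banach space $C(\cS^k;\C)$, put
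\[
Z_N(W)=\E\exp\big(N\langle W,\pi_N^{\otimes k}\rangle\big).
\]
Say that $W$ has \textit{finite rank} if it is a finite sum of products of continuous functions of one variable. Such kernels are dense. Each of them is \textit{represented} by a continuous $\xi:\cS\to\R^d$ and a polynomial $f$, in the sense that $\langle W,\sigma^{\otimes k}\rangle=f(\langle\xi,\sigma\rangle)$ for all probability measures $\sigma$. Set $F(W)=F(f)$, with $\mu$ the law of $\xi(X_1)$; we will see that the choice of $(\xi,f)$ does not matter. For general $W$, let
\[
\overline F(W)=\lim_{\delta\searrow0}\ \sup\{F(W'):\ W'\text{ of finite rank},\ \|W'-W\|\le\delta\}.
\]

\begin{theorem}\label{th:sanov}
For every $W\in C(\cS^k;\C)$,
\begin{equation}\label{eq:sanov}
\overline F(W)=\lim_{\delta\searrow0}\ \limsup_{N\to\infty}\frac1N\log\sup_{\|W'-W\|\le\delta}|Z_N(W')|,
\end{equation}
and the same is true with $\liminf$ in place of $\limsup$. For $W$ in a dense open subset of $C(\cS^k;\C)$, we have $\frac1N\log|Z_N(W)|\to\overline F(W)$.
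\end{theorem}

We now comment on earlier work. The rigorous results for mean-field models that we know of concern $d=1$ and quadratic $f$, where $Z_N$ is a one-dimensional integral. In \cite{SZ}, an expansion of the form \eqref{eq:regular} and the limit of the Fisher zeros were obtained for the Curie--Weiss model near $\beta=1$; see \cite{GPS,KBHK} for the physics literature. Kabluchko \cite{Kab} treated the same model for $\beta>0$ and complex $h$, and finer asymptotics appear in \cite{LHW}. H\"ofert, Jalowy and Kabluchko \cite{HJK} studied the analogous problem with a polynomial in place of $M$. For lattice models at first-order transitions, Biskup et al.\ \cite{BBCKK} derive the location of zeros from a representation similar to \eqref{eq:regular}. In disordered models, by contrast with Corollary \ref{cor:zeros}, zeros can fill a region of positive area \cite{KK}.

The idea of choosing a minimax contour and decomposing it into steepest descent discs is classical; see Fedoryuk \cite{Fed} and Pham \cite{Pham}. The obstacle is that the contour may be dragged to infinity at a finite height. In algebraic problems this can be analyzed by compactification, as in \cite{DvdK} and in \cite{BMP}, where it is excluded for generic parameters. Here the phase is transcendental, and we have essentially no information on the zeros of $M$.

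Our approach is as follows. We confine $w$ to a large ball by a penalty, and show that the penalized minimax is plurisubharmonic in $h$. This resembles Kiselman's minimum principle \cite{Kis}, but the proof is topological and rests on \cite{AF,AN}. The gradient of the minimax in $h$ is the $w$-coordinate of a critical point. A plurisubharmonic function rarely has a large gradient, so the penalty is rarely felt. The use of the derivative of a minimax value to gain compactness is borrowed from Struwe's monotonicity trick \cite{Struwe}.

The argument does not compute the integers $n_j$, so it does not give explicit phase diagrams, such as the one conjectured in \cite{SZ}. Section \ref{sec:open} discusses the exceptional fields when $d\ge2$.

\section{Integral representation and preliminaries}

Put $n=2d$ and $\omega=\bigwedge_{j=1}^d\frac i2\,\di z_j\wedge\di w_j$. On $\Gamma$ we have $w\cdot\di z=\bar\zeta\cdot\di\zeta+|\zeta|^2\di\lambda/\lambda$, and the last term is closed because $\lambda$ is radial. Hence $\sum\di z_j\wedge\di w_j=\sum\di\zeta_j\wedge\di\bar\zeta_j$ on $\Gamma$. Taking $d$-th powers, $\omega$ restricts to Lebesgue measure in $\zeta$. Also, on $\Gamma$,
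\begin{equation}\label{eq:onGamma}
|w|\le2K,\qquad z\cdot w=|\zeta|^2,\qquad K|z|-z\cdot w\le\tfrac12(1-|\zeta|^2).
\end{equation}
Since $|M(z)|\le e^{K|z|}$, it follows that
\begin{equation}\label{eq:tail}
\varphi_f\le\max_{|w|\le2K}\Re f(w)+\tfrac12(1-|\zeta|^2)\quad\text{on }\Gamma .
\end{equation}

The following variant of Bargmann's reproducing formula \cite{Bar} replaces the Hubbard--Stratonovich transformation.

\begin{proposition}\label{prop:rep}
For any complex measure $\sigma$ on $\{x\in\R^d:|x|\le K\}$, any $g\in\cO$ and any contour $\gamma$,
\begin{equation}\label{eq:rep0}
\int g\,\di\sigma=\Big(\frac N\pi\Big)^d\int_\gamma g(w)e^{-Nz\cdot w}\Big(\int e^{Nz\cdot x}\sigma(\di x)\Big)\,\omega .
\end{equation}
In particular,
\begin{equation}\label{eq:rep}
Z_N(f)=\Big(\frac N\pi\Big)^d\int_\gamma\big(M(z)e^{f(w)-z\cdot w}\big)^N\omega .
\end{equation}
\end{proposition}

\begin{proof}
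The integrand is a closed form on $\C^n$, so we may take $\gamma=\Gamma$. By \eqref{eq:onGamma} and Fubini's theorem, we may take $\sigma=\delta_x$, expand $g(w)$ and $e^{Nz\cdot x}$ in power series, and integrate term by term. On $\Gamma$, $w^\alpha z^{\alpha'}=\lambda^{|\alpha'|-|\alpha|}\bar\zeta^\alpha\zeta^{\alpha'}$. Its integral against $(N/\pi)^de^{-N|\zeta|^2}$ is $\alpha!N^{-|\alpha|}$ if $\alpha=\alpha'$, and zero otherwise. The coefficient of $z^\alpha$ in $e^{Nz\cdot x}$ is $N^{|\alpha|}x^\alpha/\alpha!$, so the result is $g(x)$. For \eqref{eq:rep}, take $g=e^{Nf}$ and let $\sigma$ be the image $\mu_N$ of $\mu^{\otimes N}$ under $m_N$.
\end{proof}

\begin{claim}\label{cl:upper}
The function $F$ is upper semicontinuous on $\cO$. For compact $\cG\subset\cO$,
\[
\limsup_{N\to\infty}\frac1N\log\sup_{g\in\cG}|Z_N(g)|\le\sup_{\cG}F .
\]
For every $f$, the function $h\mapsto F(f_h)$ is not identically $-\infty$.
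\end{claim}

\begin{proof}
The coordinate $w$ is bounded on each contour $\gamma$. So $\sup_\gamma\varphi_f$ is continuous in $f$, and $F$ is upper semicontinuous. If $g_N\to g$ along a subsequence, then \eqref{eq:tail} and \eqref{eq:rep} give $|Z_N(g_N)|\le C_\gamma N^d\exp((N-1)\sup_\gamma\varphi_{g_N})$. This implies the second statement.

Choose $h$ with $M(h)\neq0$, and apply \eqref{eq:rep0} with $\sigma=e^{Nf}\mu_N$:
\[
M(h)^N=\Big(\frac N\pi\Big)^d\int_\Gamma e^{N(h\cdot w-f(w)-z\cdot w)}Z_N(f_z)\,\omega .
\]
Since $|Z_N(f_z)|\le e^{N(C+K|z|)}$, the part $\{|\zeta|>L\}$ contributes $o(|M(h)|^N)$ if $L$ is large. If $F(f_z)\equiv-\infty$, the rest is superexponentially small by the second statement, which is impossible.
\end{proof}

We use Laplace's method in the following stable form.

\begin{claim}\label{cl:laplace}
Let $\cN\subset\C^n$ be a neighborhood of $\Delta=\{y\in\R^n:|y|\le r\}$, and let $a$ be holomorphic on $\cN$ with $a(0)\ne0$. If $q$ is holomorphic on $\cN$ and $\sup_\cN|q|$ is small enough, then $\Phi=-y\cdot y+q$ has a unique critical point $y_q$ near $0$. The disc $\Delta$ can be deformed, with fixed boundary, to a disc on which $\Re\Phi\le\Re\Phi(y_q)$. Uniformly in $q$,
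\[
\int_\Delta e^{N\Phi}a\,\di y=\Big(\frac{2\pi}N\Big)^{n/2}\frac{a(y_q)\,e^{N\Phi(y_q)}}{\sqrt{\det(-\nabla^2\Phi(y_q))}}\Big(1+O\Big(\frac1N\Big)\Big).
\]
\end{claim}

\begin{proof}
By Cauchy's estimates the derivatives of $q$ of any fixed order are small near $\Delta$, and the implicit function theorem gives $y_q$. Deform $\Delta$ by $y\mapsto y+\theta(y)y_q$, where $\theta$ is a fixed cutoff, equal to $1$ near $0$ and to $0$ near $\partial\Delta$. In this parametrization $\Re\Phi$ is $C^2$-close to $-|y|^2$ and is critical at $0$. It is therefore at most $\Re\Phi(y_q)-|y|^2/2$, and the usual Laplace method applies.
\end{proof}

The next two claims are variants of Sard's theorem.

\begin{claim}\label{cl:sard}
For almost every $h$ in $\R^d$, in $i\R^d$, or in $\C^d$, all saddle points of $f_h$ are nondegenerate.
\end{claim}

\begin{proof}
The saddle points of $f_h$ correspond to the preimages of $h$ under the holomorphic map $z\mapsto z-\nabla f(\nabla\Lambda(z))$ on $\{M\ne0\}$, whose Jacobian is $D$. The set $\{D=0\}$ is a countable union of complex manifolds on each of which the map has constant rank less than $d$. Its image is thus a countable union of complex submanifolds of positive codimension. Each of these meets $\R^d$, $i\R^d$ and $\C^d$ in null sets.
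\end{proof}

\begin{claim}\label{cl:env}
Let $\Phi(x,\tau)$ be real-analytic on an open subset of $\R^a\times\R^b$, and let $V(\tau)$ be locally Lipschitz. For almost every $\tau$, every $x$ with $\nabla_x\Phi(x,\tau)=0$ and $\Phi(x,\tau)=V(\tau)$ satisfies $\nabla_\tau\Phi(x,\tau)=\nabla V(\tau)$.
\end{claim}

\begin{proof}
The analytic set $\{\nabla_x\Phi=0\}$ is a countable union of manifolds $Y$. Discard the critical values of the projections of these to the $\tau$-space; they form a null set. On $Y$ we have $\di\Phi=\nabla_\tau\Phi\cdot\di\tau$. So near a point where the projection is a submersion, $\Phi|_Y=v(\tau)$ for a smooth $v$ with $\nabla v=\nabla_\tau\Phi$. Countably many such $v$ suffice, and for each of them $\nabla V=\nabla v$ almost everywhere on $\{V=v\}$.
\end{proof}

Finally, we need a fact from potential theory.

\begin{claim}\label{cl:lip}
Let $u\not\equiv-\infty$ be plurisubharmonic on $\C^m$, with $u(t)\le C+b|t|$. For almost every $t_0$ in $\R^m$, in $i\R^m$, or in $\C^m$, we have $u(t_0)>-\infty$ and, for some $c=c(t_0)$,
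\[
u(t)\le u(t_0)+c|t-t_0|\quad\text{for all }t\in\C^m .
\]
\end{claim}

\begin{proof}
By rotation, translation and Fubini's theorem, it suffices to treat $\R^m$.

Let first $m=1$. By the growth bound, only $t$ near $t_0$ matter. On a large disc, $u$ is the sum of a harmonic function and $\int\log|t-a|\,\sigma(\di a)$, with $\sigma$ a finite positive measure. For almost every real $t_0$ there is $A$ such that for all $r>0$,
\[
\sigma\{|a-t_0|<r\}\le Ar,\qquad\Big|\int_{|a-t_0|\ge r}\frac{\sigma(\di a)}{t_0-a}\Big|\le A .
\]
The first bound is the Hardy--Littlewood theorem for the projection of $\sigma$ to $\R$; it implies $u(t_0)>-\infty$. The second holds because the maximal Cauchy transform of any finite measure on $\C$ belongs to weak $L^1(\R)$ \cite{MM}. Put $r=|t-t_0|$ and $y=(t-t_0)/(t_0-a)$. Then $u(t)-u(t_0)=O(r)+\int\log|1+y|\,\di\sigma$. Use $\log|1+y|\le\log(1+|y|)$ where $|a-t_0|<r$, and $\log|1+y|\le\Re y+|y|^2/2$ elsewhere. The integral of $\Re y$ is at most $Ar$. The other two integrals are $O(Ar)$, as one sees by summing over dyadic annuli.

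For general $m$, treating one coordinate at a time shows that $u>-\infty$ almost everywhere on $\R^m$. Let $u_0=u$ and, with $e_j$ the coordinate vectors and $c_j>b$,
\[
u_j(t)=\sup_{a\in\C}\big(u_{j-1}(t+ae_j)-c_j|a|\big),\qquad1\le j\le m .
\]
Then $u_{j-1}\le u_j\le C+b|t|$. The expression in the supremum tends to $-\infty$ as $a\to\infty$, locally uniformly in $t$. So $u_j$ is upper semicontinuous, and hence plurisubharmonic. By the case $m=1$, for almost every $t\in\R^m$ we have $u_j(t)=u_{j-1}(t)$ once $c_j$ is large. Given a cube, we can therefore choose $c_1,\dots,c_m$ in turn so that $u_m=u$ on the cube outside a set of arbitrarily small measure. The desired inequality holds wherever $u_m(t_0)=u(t_0)$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:regular}}

\subsection{Plurisubharmonicity of the minimax}

Fix $R\ge4K$ and let $B=\{w:|w|^2<R^2+1\}$. Let $\chi$ be the smooth convex function on $(-\infty,R^2+1)$ that vanishes on $(-\infty,R^2]$ and satisfies $\chi''(R^2+y)=e^{-1/y}(1-y)^{-3}$ for $0<y<1$. It is positive and real-analytic on $(R^2,R^2+1)$, and $\chi'\to\infty$ at the right endpoint. For $0<s\le1$, define
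\[
\psi_{f,s}(z,w)=\varphi_f(z,w)+s\chi(|w|^2)\ \text{ on }\C^d\times B,\qquad V_s(f)=\inf_\gamma\sup_\gamma\psi_{f,s},
\]
where the infimum is over contours in $\C^d\times B$. The penalty vanishes on $\Gamma$, so
\begin{equation}\label{eq:V}
F(f)\le V_s(f)\le V_1(f)\le\tfrac12+\max_{|w|\le2K}\Re f,\qquad V_s(f)\le V_s(g)+\sup_B|f-g| .
\end{equation}

Let $T_L$ be the part $\{|\zeta|\ge L\}$ of $\Gamma$, and let $\Sigma_L$ be the $(n-1)$-cycle $\{|\zeta|=L\}$. Homology is taken with integer coefficients. Any two of these cycles are homologous within the larger of the two tails. Therefore, whenever $T_L\subset\{\psi_{f,s}<a\}$,
\begin{equation}\label{eq:bounds}
V_s(f)<a\quad\Longleftrightarrow\quad\Sigma_L\text{ is a boundary in the open set }\{\psi_{f,s}<a\}.
\end{equation}
The same holds for $F$ and $\varphi_f$.

We need the following case of a theorem of Andreotti and Narasimhan \cite{AN}, and recall its proof.

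\begin{claim}\label{cl:runge}
If $v$ is plurisubharmonic on a convex open subset of $\C^m$ and $\Omega=\{v<0\}$, then $H_m(\Omega)=0$.
\end{claim}

\begin{proof}
Let $Q\subset\Omega$ be the support of an $m$-cycle. Its polynomial hull equals its plurisubharmonic hull in the convex set, and so lies in $\Omega$. Hence there is a smooth strictly plurisubharmonic exhaustion $\varrho$ of $\C^m$ that is negative on $Q$ and positive outside $\Omega$; see \cite[Theorems 4.3.4 and 2.6.11]{Hor}. We may take $\varrho$ to be Morse, with $0$ a regular value. Its critical points have index at most $m$ \cite{AF}, so $H_m(\{\varrho\le0\})\cong H_{m+1}(\C^m,\{\varrho\le0\})=0$.
\end{proof}

\begin{proposition}\label{prop:psh}
On each finite-dimensional complex affine subspace of $\cO$, the functions $F$ and $V_s$ are plurisubharmonic or identically $-\infty$.
\end{proposition}

\begin{proof}
We treat $V_s$. For $F$, omit the penalty and replace $B$ by $\C^d$. Both functions are upper semicontinuous. It thus suffices to show that if $f,g\in\cO$ and $q$ is a polynomial with $V_s(f+tg)<\Re q(t)$ for $|t|=1$, then $V_s(f)<\Re q(0)$.

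Let $\D$ be the closed unit disc, and let
\[
\Omega=\{(t,z,w)\in\C\times\C^d\times B:\ \psi_{f+tg,s}(z,w)<\Re q(t)\}\subset\C^{n+1},
\]
with slices $\Omega_t\subset\C^n$. By Claim \ref{cl:runge},
\begin{equation}\label{eq:vanish}
H_{n+1}(\Omega)=0,\qquad H_n(\Omega_t)=0\ \text{ for all }t .
\end{equation}
By \eqref{eq:tail} we can fix $L$ with $\D\times T_L\subset\Omega$. Write $\Sigma=\Sigma_L$. By \eqref{eq:bounds}, $\Sigma$ bounds in $\Omega_t$ when $|t|=1$, and we must show that it bounds in $\Omega_0$.

By compactness, the unit circle can be divided into consecutive arcs $I_j=[t_j,t_{j+1}]$, indexed cyclically, for which there are $n$-chains $\ch_j$ with $\partial\ch_j=\Sigma$ and $I_j\times\ch_j\subset\Omega$. By \eqref{eq:vanish}, the cycle $\ch_j-\ch_{j-1}$ is the boundary of a chain $\mathsf E_j$ in $\Omega_{t_j}$. Put
\[
\mathsf A=\sum_j\big(I_j\times\ch_j+\{t_j\}\times\mathsf E_j\big).
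\]
This chain lies over the unit circle, and $\partial\mathsf A=-\partial\D\times\Sigma$. Thus $\mathsf A+\D\times\Sigma$ is an $(n+1)$-cycle in $\Omega$, and by \eqref{eq:vanish} it is a boundary. Consequently $\D\times\Sigma$ represents zero in
\[
H_{n+1}\big(\Omega,\ \Omega\setminus(\{0\}\times\Omega_0)\big)\cong H_{n-1}(\Omega_0).
\]
This is the Thom isomorphism for the closed submanifold $\{0\}\times\Omega_0$ of $\Omega$, whose normal bundle is trivial. It sends $[\D\times\Sigma]$ to $\pm[\Sigma]$. Hence $\Sigma$ bounds in $\Omega_0$.
\end{proof}

\subsection{Construction of the saddle points}

Fix $s$ and write $\psi=\psi_{f,s}$. This function is smooth on $\cD=\{M\neq0\}\times B$. Its critical points with $|w|\le R$ are exactly the saddle points of $f$ with $|w|\le R$. Note that
\begin{equation}\label{eq:grad}
2\partial_w\psi=\nabla f(w)-z+\kappa\bar w,\qquad\kappa=2s\chi'(|w|^2).
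\end{equation}
Although only $w$ is penalized, $z$ is controlled as well.

\begin{claim}\label{cl:PS}
Let $a\in\R$ and let $f$ range over a compact subset of $\cO$. The points of $\cD$ where $\psi\ge a$ and $|\nabla\psi|\le1$ lie in a fixed compact subset of $\cD$.
\end{claim}

\begin{proof}
At such a point, $z=\kappa\bar w+O(1)$ by \eqref{eq:grad}. By convexity, $s\chi(|w|^2)\le\kappa|w|^2/2$. Since $\kappa=0$ unless $|w|>R\ge4K$,
\[
a\le\psi\le K|z|-\Re(z\cdot w)+\frac{\kappa|w|^2}2+O(1)\le-\frac{\kappa R^2}4+O(1).
\]
So $\kappa$ is bounded. Hence $w$ stays in a compact subset of $B$ and $z$ is bounded. Finally, $\log|M(z)|\ge a-O(1)$.
\end{proof}

\begin{lemma}\label{lem:morse}
Suppose that $V=V_s(f)>-\infty$, and let $\cK$ be the set of critical points of $\psi$ at level $V$.
\begin{enumerate}
\item The set $\cK$ is not empty.
\item If $\cK\subset\{|w|<R\}$ and its points are nondegenerate saddle points, then $f$ is regular and $F(f)=V$.
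\item If $\cK\subset\{|w|<R\}$, then $F(f)=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Claim \ref{cl:PS}, $\cK$ is compact. Fix $L$ with $\psi<V-2$ on $T_L$. We first show that for any open $\cN\supset\cK$ and all small $\epsilon>0$,
\begin{equation}\label{eq:deform}
\Sigma_L\text{ is a boundary in }\{\psi<V-\epsilon\}\cup\cN .
\end{equation}
Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ below $V-2$ and to $1$ above $V-1$. The vector field $-\eta(\psi)\nabla\psi/\sqrt{1+|\nabla\psi|^2}$ extends by zero to a smooth field on $\C^d\times B$. Its length is at most one, so $z$ remains bounded along a trajectory in bounded time. By \eqref{eq:grad}, the derivative of $|w|^2$ along the trajectory is a nonpositive multiple of $\kappa|w|^2+\Re\big(w\cdot(\nabla f(w)-z)\big)$. For bounded $z$, the last expression is positive near $\partial B$. The flow therefore exists for all positive times. It fixes $\Sigma_L$.

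Choose $\delta_1\le1$ so that $\cN$ contains the $2\delta_1$-neighborhood of $\cK$. By Claim \ref{cl:PS}, there is $0<\delta\le\delta_1$ such that $|\nabla\psi|\ge\delta$ wherever $|\psi-V|\le\delta$ and the distance to $\cK$ is at least $\delta_1$. There $\psi$ decreases at rate at least $\delta^2/2$. A trajectory of duration $\delta$ that ends outside $\cN$ stays at distance at least $\delta_1$ from $\cK$. Hence, if $\epsilon\le\delta^3/4$, the time-$\delta$ map sends $\{\psi<V+\epsilon\}$ into $\{\psi<V-\epsilon\}\cup\cN$. Together with \eqref{eq:bounds}, this gives \eqref{eq:deform}.

If $\cK$ were empty, \eqref{eq:deform} with $\cN=\emptyset$ would give $V<V-\epsilon$. This proves part 1.

\smallskip
In part 2, $\cK$ is finite. Near its $j$-th point, the holomorphic Morse lemma gives coordinates $y\in\C^n$ in which
\[
M(z)e^{f(w)-z\cdot w}=e^{S_j-y\cdot y},\qquad\text{so that}\quad\psi=V-|\Re y|^2+|\Im y|^2 .
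\]
For small $r$, the sets $\cN_j=\{|\Re y|<2r,\ |\Im y|<2r\}$ are disjoint and relatively compact in $\cD\cap\{|w|<R\}$. Let $\cN$ be their union, and let $\Delta_j=\{\Im y=0,\ |y|\le r\}$. Take $\epsilon<\min(r^2,1)$ as in \eqref{eq:deform}, and put $\Omega=\{\psi<V-\epsilon\}$. Contracting $\Im y$ to zero shows that $H_n(\cN_j,\cN_j\cap\Omega)$ is generated by $\Delta_j$. By excision, the $\Delta_j$ generate $H_n(\Omega\cup\cN,\Omega)$. Applying this to a chain furnished by \eqref{eq:deform}, we obtain integers $n_j$ and a chain $\ch$ in $\Omega$ such that
\begin{equation}\label{eq:contour}
\gamma=\sum_jn_j\Delta_j+\ch+T_L
\end{equation}
is a contour. The $n_j$ are not all zero, since otherwise $\sup_\gamma\psi<V$. Discard the indices with $n_j=0$.

We use this $\gamma$ in \eqref{eq:rep} for all $g$ in a small open neighborhood $\cU$ of $f$. On $\ch$ and $T_L$ we have $\varphi_g\le V-\epsilon/2$, so these parts contribute $O(N^de^{N(V-\epsilon/2)})$. On $\Delta_j$, apply Claim \ref{cl:laplace} with $q=g(w)-f(w)$. In the coordinates $(z,w)$, the Hessian of the phase has determinant $(-1)^dD_j(g)$, and $\omega$ is $\pm(i/2)^d$ times the standard holomorphic volume form. So $\Delta_j$ contributes $D_j(g)^{-1/2}e^{NS_j(g)}(1+O(1/N))$, for one choice of the root. We may assume that $\Re S_j(g)>V-\epsilon/4$ on $\cU$, and the first part of \eqref{eq:regular} follows.

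The deformed discs of Claim \ref{cl:laplace} show that $F(g)\le\max_j\Re S_j(g)$. For the converse, note that by stationarity, for $p\in\cO$,
\begin{equation}\label{eq:dS}
\frac{\di}{\di t}S_j(g+tp)\Big|_{t=0}=p(w_j(g)).
\end{equation}
The $w_j(g)$ are distinct, because $w$ determines $z$ in \eqref{eq:saddle}. So there are arbitrarily small $h\in\C^d$ for which the numbers $\Re S_j(g_h)$ are distinct. For these $h$ one term of the expansion dominates, and Claim \ref{cl:upper} gives $F(g_h)\ge\max_j\Re S_j(g_h)$. Upper semicontinuity of $F$ yields the same at $h=0$. This proves part 2.

\smallskip
For part 3, Claim \ref{cl:PS} and the continuity of $V_s$ show that the hypothesis $\cK\subset\{|w|<R\}$ persists for $f_h$ when $h$ is small. By Claim \ref{cl:sard} and part 2, $F(f_h)=V_s(f_h)$ for almost every small $h$. By upper semicontinuity, $F(f)\ge V_s(f)$. The opposite inequality is in \eqref{eq:V}.
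\end{proof}

\subsection{Removal of the penalty}

Our main step is the following criterion for regularity.

\begin{proposition}\label{prop:criterion}
Let $p:\C^d\to\C^m$ be holomorphic, with $|p(w)|\to\infty$ as $|w|\to\infty$. Suppose that $F(f)>-\infty$, that for some $c$,
\begin{equation}\label{eq:hyp}
F(f+t\cdot p)\le F(f)+c|t|\quad\text{for all }t\in\C^m,
\end{equation}
and that all saddle points of $f$ of height $F(f)$ are nondegenerate. Then $f$ is regular.
\end{proposition}

\begin{proof}
Increase $c$ so that $c>\max_{|w|\le2K}|p(w)|$. Choose $R\ge4K$ such that $|p(w)|>c+1$ for $|w|\ge R$. The saddle points of height $F(f)$ are isolated, hence countable, so we may also require that none of them has $|w|=R$.

Put $V(t)=V_1(f+t\cdot p)$. By \eqref{eq:V} and Proposition \ref{prop:psh}, $V$ is finite, Lipschitz and subharmonic. Let $\eta>0$ and $q(t)=c\sqrt{|t|^2+\eta^2}$. By \eqref{eq:V} and the choice of $c$, the function $V-q$ attains its maximum at some $t_*$. We claim that
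\begin{equation}\label{eq:contact}
V(t_*)=F(f+t_*\cdot p).
\end{equation}

Consider, with the real gradient and scalar product, the functions
\[
v_r(y)=\frac{V(t_*+ry)-V(t_*)}r-\langle\nabla q(t_*),y\rangle .
\]
They are subharmonic and uniformly Lipschitz, they vanish at $0$, and they are at most $O(r)$ on bounded sets. By the maximum principle, $v_r\to0$ locally uniformly as $r\searrow0$. Caccioppoli's inequality, applied to the nonnegative subharmonic function $v_r+\sup_{|y|\le2}|v_r|$ on $\{|y|\le 2\}$, gives
\[
\int_{|y|\le1}|\nabla v_r|^2\le C\sup_{|y|\le2}|v_r|^2\longrightarrow0 .
\]
Since $|\nabla q|\le c$, every neighborhood of $t_*$ contains a set of positive measure on which $|\nabla V|<c+1$.

Apply Claim \ref{cl:env} twice: to $\varphi_{f+t\cdot p}$ on $\{M\ne0\}\times\C^d$, and to $\psi_{f+t\cdot p,1}$ on $\cD\cap\{|w|>R\}$. In both cases the gradient in $t$ has length $|p(w)|$. Thus for almost every $t$, all critical points of $\psi_{f+t\cdot p,1}$ at level $V(t)$ satisfy $|p(w)|=|\nabla V(t)|$. Hence there are $t_i\to t_*$ for which all these points lie in $\{|w|<R\}$. By part 3 of Lemma \ref{lem:morse}, $F(f+t_i\cdot p)=V(t_i)$. Upper semicontinuity of $F$ and \eqref{eq:V} now give \eqref{eq:contact}.

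From \eqref{eq:contact} and \eqref{eq:hyp},
\[
V(0)-c\eta\le V(t_*)-q(t_*)\le F(f+t_*\cdot p)-c|t_*|\le F(f).
\]
Letting $\eta\searrow0$ and using \eqref{eq:V}, we get $V_s(f)=F(f)$ for all $0<s\le1$.

Apply Claim \ref{cl:env} once more, to $\psi_{f,s}$ on $\cD\cap\{|w|>R\}$, with $s$ as the parameter. On this set $\partial_s\psi_{f,s}=\chi(|w|^2)>0$, whereas $V_s(f)$ is constant. So for almost every $s$, all critical points at level $V_s(f)$ have $|w|\le R$. They are saddle points of height $F(f)$, so they are nondegenerate and have $|w|<R$. Part 2 of Lemma \ref{lem:morse} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:regular}}

By Proposition \ref{prop:psh} and Claim \ref{cl:upper}, $u(h)=F(f_h)$ is plurisubharmonic and not identically $-\infty$. By \eqref{eq:tail}, $u(h)\le C+2K|h|$. Claims \ref{cl:sard} and \ref{cl:lip} show that for almost every $h$, in any of the three senses, Proposition \ref{prop:criterion} applies to $f_h$ with $p(w)=w$. \qed

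\subsection{Proof of Theorem \ref{th:main}}

Let $E$ be $\R^d$ or $i\R^d$. The upper bound in \eqref{eq:limit} is contained in Claim \ref{cl:upper}. By Theorem \ref{th:regular}, it suffices to prove the lower bound for almost every $h\in E$ near a point $h_0\in E$ with $f_{h_0}$ regular. Several terms of \eqref{eq:regular} may have the same exponential size on an open subset of $E$, so we must control their cancellation.

Choose a unit vector $v\in E$ and a small closed ball $Q\subset\C^d$ around $h_0$ such that the numbers $v\cdot w_j(f_h)$ are distinct for each $h\in Q$. By \eqref{eq:regular} and \eqref{eq:dS}, uniformly in $h\in Q$ and complex $|y|\le3$,
\[
G_{N,h}(y):=e^{-NF(f_h)}Z_N(f_{h+yv/N})=\sum_jc_j(N,h)\,e^{y\,v\cdot w_j(f_h)}+O(1/N),
\]
where $\max_j|c_j(N,h)|$ lies between two positive constants. For large $N$, the functions $G_{N,h}$ thus form a normal family whose closure does not contain the zero function. So there are $A,c>0$ such that each of them has at most $A$ zeros $y_i$ in $\{|y|\le2\}$, and satisfies $|G_{N,h}(y)|\ge c\prod_i|y-y_i|$ for $|y|\le1$. In particular $|G_{N,h}|\ge cN^{-2A}$ on $[0,1]$, outside a set of length at most $2AN^{-2}$.

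Cover the chords of $Q\cap E$ parallel to $v$ by segments of length $1/N$, and recall that $F(f_h)$ is Lipschitz near $Q$. We find that $|Z_N(f_h)|\ge c'N^{-2A}e^{NF(f_h)}$ for all $h\in Q\cap E$ outside a set of measure $O(N^{-2})$. The Borel--Cantelli lemma gives \eqref{eq:limit} almost everywhere on $E$.

Applying this to $f_{ih'}$, $h'\in\R^d$, and using Fubini's theorem, we get \eqref{eq:limit} almost everywhere on $\C^d$. A sequence of subharmonic functions that is locally bounded above, and has no subsequence tending to $-\infty$ locally uniformly, is precompact in $L^1_{\rm loc}$ \cite[Theorem 3.2.12]{Hor2}. Hence the convergence holds in $L^1_{\rm loc}$ too.

Finally, consider $\frac1N\log\sup_{|h|\le\delta}|Z_N(f_h)|$. Its lower limit is at least the average of $F(f_h)$ over the ball, which is at least $F(f)$. By Claim \ref{cl:upper}, its upper limit is at most $\sup_{|h|\le\delta}F(f_h)$, which decreases to $F(f)$ as $\delta\searrow0$. This proves \eqref{eq:envelope}. \qed

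\section{Proof of Theorem \ref{th:scalar} and Corollary \ref{cor:zeros}}

\subsection{Proof of Theorem \ref{th:scalar}}

Let $\mu_h$ be the probability measure $e^{hx}\mu(\di x)/M(h)$. Let $m$ be its mean and $M_h$ its Laplace transform, and put $\ell=M_h'/M_h$. With $y=z-h$, the saddle points of $f^\beta$ are described by
\begin{equation}\label{eq:saddle1}
y=\beta H'(w),\qquad w=\ell(y),\qquad e^S=M(h)M_h(y)e^{\beta H(w)-yw}.
\end{equation}
The meromorphic function $\ell$ is transcendental. Indeed, otherwise $M_h$ has finitely many zeros, so by Hadamard's theorem it is a polynomial times $e^{cy}$. Since $M_h$ is bounded on $i\R$, the polynomial is constant and $c$ is real, and $\mu$ is a point mass.

We first check that $f^\beta$ is regular for almost every $\beta$. Put $b=H'\circ\ell$. A degenerate saddle point satisfies $y=\beta b(y)$ and $\beta b'(y)=1$, hence $yb'(y)=b(y)$. Either the last equation has countably many solutions, or it holds identically and $b'$ is constant. In both cases only countably many $\beta$ admit a degenerate saddle point. Next, $\beta\mapsto F(f^\beta)$ is subharmonic and grows at most linearly, and $F(f^0)\ge\log M(h)$ by Claim \ref{cl:upper}. So Claim \ref{cl:lip} and Proposition \ref{prop:criterion}, with $p=H$, give the assertion.

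By \eqref{eq:dS}, $S_j'(\beta)=H(w_j)$. Two terms of \eqref{eq:regular} can therefore have the same exponential size on an open set only if $H(w_j)\equiv H(w_l)$. We show that this forces a symmetry.

\begin{claim}\label{cl:sym}
Let $(y_i(\beta),w_i(\beta))$, $i=1,2$, be distinct holomorphic solutions of \eqref{eq:saddle1} on a disc, with $H(w_1)\equiv H(w_2)$. Then $\mu_h$ and $H$ are symmetric about $m$, and $y_2=-y_1$, $w_2=2m-w_1$.
\end{claim}

\begin{proof}
If $H(w_1)$ were constant, the $w_i$ and hence the $y_i$ would be constant. Then $y_i=\beta H'(w_i)$ forces $y_1=y_2=0$, and the solutions coincide. So $w_i$ and $y_i$ are nonconstant.

After clearing denominators, the equations
\[
H(\ell(y_1))=H(\ell(y_2)),\qquad y_1b(y_2)=y_2b(y_1)
\]
define a proper analytic subset of $\C^2$. Let $Y$ be its irreducible component that contains the curve $\beta\mapsto(y_1,y_2)$. Neither coordinate is constant on $Y$. So, apart from countably many points of $Y$, we have $M_h(y_i)\neq0$ and $b(y_i)\ne0$. At the remaining points, $y_1$ determines $\ell(y_2)$ up to $\deg H$ choices, and each choice determines $y_2$. The same holds with the indices exchanged.

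The area of a complex curve is the sum of the areas of its coordinate projections, counted with multiplicity. So the area of $Y$ in the ball of radius $r$ is at most $2\pi r^2\deg H$. By Stoll's theorem \cite{Stoll}, an analytic curve in $\C^2$ with area growth $O(r^2)$ is algebraic.

Consider the function $a=y_2/y_1=H'(w_2)/H'(w_1)$ of $\beta$. It is algebraic over $\C(y_1)$ because $Y$ is algebraic, and over $\C(w_1)$ because $H(w_1)=H(w_2)$. If it were nonconstant, $w_1=\ell(y_1)$ would be algebraic over $\C(a)$, hence over $\C(y_1)$, which is false. So $a$ is constant.

Differentiating $H(w_1)=H(w_2)$ gives $w_1'=aw_2'$, that is, $\ell'(y)\equiv a^2\ell'(ay)$. Since $\ell'(0)$ is the variance of $\mu_h$, we get $a^2=1$. The solutions are distinct, so $a=-1$. Thus $\ell'$ is even, $M_h(y)e^{-my}$ is even, and $\mu_h$ is symmetric about $m$. Finally $w_2=\ell(-y_1)=2m-w_1$, and so $H(2m-w)\equiv H(w)$.
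\end{proof}

Take a disc around a regular $\beta$ on which \eqref{eq:regular} holds. Remove from it the zero sets of those harmonic functions $\Re(S_j-S_l)$ that are nonconstant; these are relatively closed null sets. By Claim \ref{cl:sym}, near any remaining point the expansion is dominated either by one term or by a symmetric pair of terms. In the first case we are done.

In the second case, $e^{S_1}=e^{S_2}$ by \eqref{eq:saddle1}. Put $c_j=n_j/\sqrt{D_j}$. By \eqref{eq:regular} and \eqref{eq:dS}, for $\tau\in\C$,
\[
e^{-NS_1}Z_N\big(f^\beta+\tau(x-m)/N\big)\longrightarrow c_1e^{\tau(w_1-m)}+c_2e^{-\tau(w_1-m)} .
\]
The left side is even in $\tau$ by the symmetry of $\mu_h$ and $H$, and $w_1\ne m$. Hence $c_1=c_2$, and the theorem holds with $A=2c_1$. \qed

\subsection{Proof of Corollary \ref{cor:zeros}}

By Theorems \ref{th:main} and \ref{th:regular} and Fubini's theorem, almost every $h\in\R^d$ has the following property: for almost every $\beta$, the function $f^\beta$ is regular and $\frac1N\log|Z_N(f^\beta)|\to F(f^\beta)$. In the setting of Theorem \ref{th:scalar}, every $h$ has this property. As before, the convergence then holds in $L^1_{\rm loc}(\C)$, and applying $\frac1{2\pi}\Delta_\beta$ gives $\rho_N\to\rho$.

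The regular $\beta$ form an open set of full measure. On it, $F(f^\beta)$ is locally the maximum of finitely many harmonic functions $\Re S_j$. The Laplacian of such a maximum is carried by the arcs where two distinct functions agree. Its density is the jump of the normal derivative, which is $|S_j'-S_l'|=|H(w_j)-H(w_l)|$. \qed

\section{Proof of Theorem \ref{th:sanov}}

Let $F^+(W)$ denote the right side of \eqref{eq:sanov}, and $F^-(W)$ its version with $\liminf$. Both are upper semicontinuous. Because of cancellations, a small change of the kernel may change $\frac1N\log|Z_N|$ by a large amount. The following estimate, which does not involve the rank, replaces continuity.

\begin{claim}\label{cl:freeze}
Let $W_0$ have finite rank and be represented by $(\xi,f)$. Let $0<\theta<1/(2k)$ and $0<\epsilon<1$. Let $\cG_\theta$ be the compact set of polynomials
\[
g(w)=(1-\alpha)^{-1}f\big((1-\alpha)w+\alpha\langle\xi,\sigma\rangle\big),
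\]
where $0\le\alpha\le k\theta$ and $\sigma$ is a probability measure on $\cS$. Then
\begin{multline*}
\limsup_{N\to\infty}\frac1N\log\sup_{\|U\|\le\epsilon}|Z_N(W_0+U)|\\
\le\max\Big\{\epsilon+(1-k\theta)\sup_{\cG_\theta}F,\ \ \|W_0\|+1+\theta\log\epsilon\Big\}.
\end{multline*}
\end{claim}

\begin{proof}
Write
\[
Z_N(W_0+U)=\sum_{l\ge0}\frac{N^l}{l!}\,\E\big[\langle U,\pi_N^{\otimes k}\rangle^l\,e^{Nf(\langle\xi,\pi_N\rangle)}\big].
\]
The terms with $l>\theta N$ contribute at most $e^{N\|W_0\|}\epsilon^{\theta N}e^N$. For $l\le\theta N$, the factor $\langle U,\pi_N^{\otimes k}\rangle^l$ is an average of functions bounded by $\epsilon^l$, each depending only on some set of $\lfloor k\theta N\rfloor$ spins. Condition on those spins. The expectation of the exponential over the other $N'=N-\lfloor k\theta N\rfloor$ spins is $Z_{N'}(g)$ for some $g\in\cG_\theta$. These terms thus contribute at most $e^{\epsilon N}\sup_{\cG_\theta}|Z_{N'}|$. Now apply Claim \ref{cl:upper}.
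\end{proof}

Let $\epsilon\searrow0$ and then $\theta\searrow0$. Since $F$ is upper semicontinuous, $F^+(W_0)\le F(f)$. By Theorem \ref{th:main}, $F^-(W_0)\ge F(f)$. So $F^\pm(W_0)=F(f)$, and in particular $F(W_0)$ is well defined. Upper semicontinuity of $F^-$ then gives $F^-\ge\overline F$ everywhere.

Each $g\in\cG_\theta$ represents the finite rank kernel
\[
(x_1,\dots,x_k)\mapsto(1-\alpha)^{-1}\Big\langle W_0,\bigotimes_{i=1}^k\big((1-\alpha)\delta_{x_i}+\alpha\sigma\big)\Big\rangle,
\]
which is within $C_k\theta\|W_0\|$ of $W_0$. Given $W$, apply Claim \ref{cl:freeze} with $\|W_0-W\|\le\epsilon/2$. Letting $\epsilon\searrow0$ and then $\theta\searrow0$ gives $F^+(W)\le\overline F(W)$. This proves \eqref{eq:sanov}.

\smallskip
We turn to the last statement. By the proof of Theorem \ref{th:regular}, after adding an arbitrarily small field to a finite rank kernel, we obtain a kernel $W_0$ whose polynomial $f$ admits a contour \eqref{eq:contour} with distinct $\Re S_j$. Absorbing the lower discs in $\ch$, we write it as $\gamma=n_1\Delta_1+\ch+T_L$, where $\varphi_f<F(f)$ on $\ch$ and $T_L$. It suffices to prove convergence in a ball around each such $W_0$.

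Let $\|U\|\le\epsilon$. By \eqref{eq:rep0}, $Z_N(W_0+U)$ is given by \eqref{eq:rep} with $M(z)^N$ replaced by
\[
M_N(z)=\E\exp\big(Nz\cdot\langle\xi,\pi_N\rangle+N\langle U,\pi_N^{\otimes k}\rangle\big).
\]
Expand in powers of $U$ as above. Each spin not involved in a term contributes a factor $M(z)$, and each other spin at most $e^{K|z|}$. So for $a>0$ with $|M(z)|\le a\le e^{K|z|}$,
\[
|M_N(z)|\le a^N\exp\big(N\epsilon\,(e^{K|z|}/a)^k\big).
\]
Far out on $T_L$, use this with $a=e^{K|z|}$, together with \eqref{eq:onGamma}. On the remaining compact part of $\ch+T_L$, use it with $a=\max(|M(z)|,a_0)$ for a small fixed $a_0$. For small $\epsilon$, the contribution of $\ch+T_L$ is then $O(e^{N(F(f)-c)})$, with $c>0$ independent of $\epsilon$.

Near $\Delta_1$, the complex measure $\nu_z=e^{z\cdot\xi}\nu/M(z)$ has mass one and total variation at most some constant $b$, and
\[
\frac{M_N(z)}{M(z)^N}=\int\prod_{I\in\{1,\dots,N\}^k}(1+u_I)\,\di\nu_z^{\otimes N},\qquad u_I=e^{N^{1-k}U(x_I)}-1 .
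\]
Expanding the product gives a polymer partition function. The polymers $P$ are the connected sets of $k$-tuples, two tuples being adjacent if they share a spin. A polymer with $l$ tuples involves $|P|\le kl$ spins, and its weight $\mathsf w(P)$ has modulus at most $(2\epsilon b^kN^{1-k})^l$. At most $(ek^2N^{k-1})^l$ such polymers involve a given spin. So for any $\eta\in(0,1)$ and $\epsilon$ small, $\sum_{P\ni i}|\mathsf w(P)|e^{|P|}\le\eta$ for every spin $i$. Under this condition, the Koteck\'y--Preiss theorem \cite{KP} says that the partition function has a logarithm, holomorphic in the weights, of modulus at most $\eta N$. Thus
\[
M_N(z)=M(z)^Ne^{Nq_N(z)},\qquad|q_N|\le\eta .
\]

Halving $\epsilon$, we may assume that this also holds for $\tau U$ with $|\tau|\le2$. For fixed $z$, the moments of $\langle U,\pi_N^{\otimes k}\rangle$ under $\nu_z^{\otimes N}$ are rational functions of $N$. Hence so are the Taylor coefficients of $q_N$ at $\tau=0$. These are bounded by Cauchy's estimates, and so they converge. It follows that $q_N$ converges, locally uniformly in $z$.

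For $\eta$ small, Claim \ref{cl:laplace} with $q=q_N$ now gives $\log|Z_N(W_0+U)|=Ns_N+O(1)$ for large $N$, uniformly in $\|U\|\le\epsilon$. Here $s_N$ is the real part of the perturbed critical value, which converges. In particular, for large $N$ the functions $\frac1N\log|Z_N|$ are uniformly bounded on this ball and harmonic on its complex lines. They are therefore equicontinuous in its interior, so their limit there equals $F^\pm=\overline F$. \qed

\section{Conjecture: arbitrary fields}\label{sec:open}

When $d\ge2$, Corollary \ref{cor:zeros} leaves out a null set of fields, which may include $h=0$. The proof of Theorem \ref{th:scalar} does not extend, for two reasons. A single polynomial on $\C^d$ never tends to infinity with $|w|$, so Proposition \ref{prop:criterion} does not apply with $p=H$. In addition, continuous symmetries produce degenerate saddle points for all $\beta$. We nevertheless expect the following.

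\begin{conj}
For every compactly supported probability measure $\mu$ on $\R^d$, every real polynomial $H$ and every $h\in\R^d$, the measures $\rho_N$ converge vaguely to $\frac1{2\pi}\Delta_\beta F(f^\beta)$, and the support of the limit has zero area.
\end{conj}

\end{document}
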